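# A Cameron–Martin–Driver theorem for reflecting Brownian motion on manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** F.-Y. Wang defined a damped gradient on the path space of a compact Riemannian manifold with boundary and showed that it agrees *in expectation* with the derivative along a quasi-invariant flow. We prove that each of his damped vector fields generates a quasi-invariant flow, unique in a natural class, so that the identity holds without the expectation. The same construction realizes damped parallel translation as a strong derivative of a family of reflecting Brownian motions, as asked for by Arnaudon and Li. We also show that Wang's own flows are generated by the damped fields exactly when the manifold is flat. The main tool is a log-Lipschitz estimate in $L^1$, proved by counting boundary excursions.

## 1. Introduction

### 1.1 Setting

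Let $M$ be a compact connected $d$-dimensional Riemannian manifold with smooth boundary. No convexity is assumed. Let $\pi:\mathcal P\to M$ be the orthonormal frame bundle, $H_z$ ($z\in\mathbb R^d$) the standard horizontal fields, and $H_i=H_{e_i}$. Repeated indices are summed.

Fix $c>0$ and a smooth function $r\ge0$ on $M$ such that $\{r<4c\}$ is a geodesic collar on which $r$ is the distance to $\partial M$. Put $\nu(u)=u^{-1}\nabla r$ and $\mathbf N=\nu^iH_i$. Write $\mathrm{Ric}_u$ for the Ricci tensor in the frame $u$. On the boundary, $\mathrm{II}_u=-u^{-1}(\mathrm{Hess}\,r)u$ is the second fundamental form.

Let $B$ be a Brownian motion in $\mathbb R^d$ on $[0,T]$, with its augmented filtration $(\mathcal F_t)$. Let $\mathbb H$ be the Cameron–Martin space, and $\tilde{\mathbb H}_b$ the set of adapted $\mathbb H$-valued $h$ with $\|h\|_{\mathbb H}$ bounded.

A **driver** is a process
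$$d\xi=O\,dB+a\,dt,\qquad \xi_0=0,$$
where $O$ is a continuous adapted process of orthogonal matrices, $a$ is progressive, and $\int_0^T|a|^2dt$ is bounded. Put
$$m_t=\int_0^t\langle a,O\,dB\rangle,\qquad R=\exp\Big(-m_T-\tfrac12\int_0^T|a|^2dt\Big).$$
Under $R\,\mathbb P$ the driver is a Brownian motion. Its **development** from $u\in\mathcal P$ is the solution of
$$dU=H_i(U)\circ d\xi^i+\mathbf N(U)\,dl,\qquad U_0=u,\qquad X=\pi U,$$
where $l$ is the boundary local time.

For $h\in\tilde{\mathbb H}_b$ and $v\in\mathbb R^d$, solve
$$dV^\varepsilon=\dot h\,dt-\tfrac12\mathrm{Ric}_UV^\varepsilon dt-(\mathrm{II}_U+\varepsilon^{-1}\nu\nu^\top)V^\varepsilon dl,\qquad V_0^\varepsilon=v. \tag{1}$$
As $\varepsilon\downarrow0$, $V_t^\varepsilon$ converges to the **damped field**
$$V_t=Q_{0,t}^\top v+\int_0^tQ_{\tau,t}^\top\dot h_\tau\,d\tau,$$
where $Q$ is Hsu's multiplicative functional [H2]. The convergence is reproved in Section 3.

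For a cylinder function $F(\gamma)=f(\gamma_{t_1},\dots,\gamma_{t_n})$, with $f$ smooth and all $t_j>0$, Wang's damped gradient is given, with $v=0$, by
$$D_hF=\langle DF,h\rangle_{\mathbb H}=\sum_j\langle\nabla_jf,U_{t_j}V_{t_j}\rangle .$$
We fix a frame over a point $o\in M$ and let $\mu$ be the law of reflecting Brownian motion from $o$.

### 1.2 Previous results

Without boundary, Driver [D] constructed quasi-invariant flows generated by Cameron–Martin vector fields. Hsu [H1] covered all $h\in\mathbb H$, and Hsu and Ouyang [HO] treated noncompact manifolds.

With boundary, let $X^{\varepsilon,h}$ be the development of $B+\varepsilon h$. Wang [W1, Theorem 2.1] proved
$$\mathbb E\,D_hF=\lim_{\varepsilon\downarrow0}\mathbb E\,\frac{F(X^{\varepsilon,h})-F(X)}{\varepsilon}=\mathbb E\Big[F(X)\int_0^T\langle\dot h,dB\rangle\Big]. \tag{2}$$
He deduced a log-Sobolev inequality on the closure $\mathcal D(\mathcal E)$ of the cylinder functions for the form $\mathbb E\|DF\|_{\mathbb H}^2$. These results were extended to drifts, noncompact manifolds and time-dependent metrics [W2, Ch]. In those extensions the flow is still a translation of the noise, and its link with $D$ is still an equality of expectations.

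Pathwise differentiability of reflected diffusions is known in Euclidean domains [DZ, Bu, An, LR]. On curved manifolds with boundary, the closest result I know is due to Arnaudon and Li [AL]. They obtain families of reflecting Brownian motions as subsequential limits in law, and identify the derivative in the starting point with damped parallel translation $W_t$ after taking expectations. They write: "It would be interesting to prove that $(W_t)$ can be constructed from the derivative of the flow in strong sense." Without boundary this was done in [ACT].

### 1.3 New results

Write $Z_t^*=\sup_{\tau\le t}|Z_\tau|$, and let $S^p$ be the space of continuous adapted processes with norm $\|Z_T^*\|_p$. Throughout, $p$ ranges over $[1,\infty)$.

A family of drivers $(\xi^s)_{s\in I}$, where $I$ is an interval containing $0$, is **regular** if:

- $\int_0^T|a^s|^2dt$ is bounded, locally uniformly in $s$;
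- for every $p$, the map $s\mapsto O^s$ is $C^1$ in $S^p$, and $s\mapsto a^s$ is $C^1$ in $L^p(\mathbb P;L^2[0,T])$.

This class is modelled on the one in [D].

**Theorem 1.** Let $h\in\tilde{\mathbb H}_b$. Let $x:I\to M$ be a $C^1$ curve with horizontal lift $u(s)$, and put $v(s)=u(s)^{-1}\dot x(s)$. There is exactly one regular family with $\xi^0=B$ such that
$$\frac d{ds}F(X^s)=\sum_j\big\langle\nabla_jf(X^s_{t_1},\dots,X^s_{t_n}),\,U^s_{t_j}V^s_{t_j}\big\rangle\quad\text{in every }L^p \tag{3}$$
for all $s\in I$ and all cylinder functions $F$. Here $X^s,U^s,V^s$ are built from $(u(s),v(s),\xi^s)$.

The derivative is $L^p$-continuous in $s$. Moreover $|a^s|\le|s||\dot h|$, and
$$R^s=\exp\Big(-\int_0^s\!\int_0^T\langle\dot h_t,d\xi_t^\theta\rangle\,d\theta\Big). \tag{4}$$

For $x\equiv o$ we have $\mathbb E[R^sF(X^s)]=\mathbb EF(X)$. Differentiating at $s=0$ recovers Wang's integration by parts formula in (2).

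**Theorem 2.** Let $h\in\mathbb H$ and $x\equiv o$. Then $X^s=\Phi^h_s(X)$, $s\in\mathbb R$, for measurable maps $\Phi_s=\Phi^h_s$ of path space with the following properties.

1. $\Phi_s\circ\Phi_\theta=\Phi_{s+\theta}$ holds $\mu$-a.s. for all $s,\theta$.
2. $\frac d{ds}F\circ\Phi_s=(D_hF)\circ\Phi_s$ in every $L^p(\mu)$, for every cylinder function $F$.
3. $(\Phi_s)_*\mu$ is equivalent to $\mu$. With $I_h=\int_0^T\langle\dot h,dB\rangle$ regarded as a function of the path,
$$\frac{d(\Phi_s)_*\mu}{d\mu}=\exp\int_0^sI_h\circ\Phi_{-\theta}\,d\theta,\qquad \Big\|\frac{d(\Phi_s)_*\mu}{d\mu}\Big\|_p\le e^{(p-1)s^2\|h\|_{\mathbb H}^2/2}.$$

**Corollary 3.** For every $C^1$ curve $x(s)$ in $M$ there are $(\mathcal F_t)$-reflecting Brownian motions $X^s$ with $X_0^s=x(s)$ and
$$\partial_sX_t^s=W_t^s\,\dot x(s),\qquad W_t^s=U_t^s(Q^s_{0,t})^\top u(s)^{-1},$$
in the $L^p$ sense of (3), for every $s$ and every $t>0$.

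This is the strong realization asked for in [AL]. It is obtained by a direct construction, and I make no claim about their particular approximations.

**Corollary 4.** The limit $\lim_{\varepsilon\to0}\varepsilon^{-1}(F(X^{\varepsilon,h})-F(X))$ always exists in $L^p$. It equals $D_hF$ for all $h\in\tilde{\mathbb H}_b$ and all cylinder functions $F$ if and only if the curvature tensor of $M$ vanishes.

This also corrects the example $M=[0,1]$ in Remark 2.1 of the arXiv version of [W1]. That example uses $|b+\varepsilon h|$, which is not the solution of the Skorokhod equation driven by $b+\varepsilon h$.

Let $\mathbb W$ be the set of $F\in L^2(\mu)$ for which some $DF\in L^2(\mu;\mathbb H)$ satisfies $s^{-1}(F\circ\Phi_s^h-F)\to\langle DF,h\rangle_{\mathbb H}$ in $L^1(\mu)$ for every $h\in\mathbb H$.

**Corollary 5.** We have $\mathcal D(\mathcal E)\subset\mathbb W$, with the same gradient, and
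$$\mathrm{Ent}_\mu(F^2)\le2\,\mu(\|DF\|_{\mathbb H}^2)\qquad\text{for all }F\in\mathbb W.$$

So differentiability along the flows suffices for Wang's inequality. I do not claim that the inclusion is strict.

**Method.** As in Bismut [Bi] and Driver, we rotate the noise as well as translating it. The new difficulty is that the required rotation depends on the last visits of the path to $\partial M$, which are discontinuous functions of the path. Proposition 4.1 shows that the rotation nevertheless has modulus of continuity $y\log(1/y)$ in $L^1$. This is enough for Osgood's criterion.

## 2. Linearizing the development

Let $\omega$ be the connection form, $A^\#$ the vertical field of $A\in\mathfrak{so}(d)$, and $\Omega_u(y,z)\in\mathfrak{so}(d)$ the curvature. Put $L=\frac12H_iH_i$. We use the standard identities
$$[A^\#,H_z]=H_{Az},\qquad [H_y,H_z]=-\Omega(y,z)^\#,\qquad \Omega(e_i,z)e_i=-\mathrm{Ric}\,z. \tag{5}$$

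### 2.1 Half-space coordinates

The flow of $\mathbf N$ identifies $\{r<4c\}\subset\mathcal P$ with $\partial\mathcal P\times[0,4c)$. Let $\mathrm{pr}$ be the projection to $\partial\mathcal P$, and let $\iota$ embed $\mathcal P$ in a Euclidean space. Choose smooth cutoffs as follows: $\chi_1=1$ on $[0,3c]$, with support in $[0,4c)$; and $\chi_2=0$ near $0$, with $\chi_2=1$ on $[2c,\infty)$. Then
$$u\mapsto\big(r,\ \chi_1(r)\,\iota(\mathrm{pr}\,u),\ \chi_2(r)\,\iota(u)\big)$$
embeds $\mathcal P$ in a half-space. We identify $\mathcal P$ with its image.

Let $\mathbf e$ be the first basis vector, and $\hat z$ the first coordinate of a vector $z$. Near $\partial\mathcal P$ we have $\mathbf N=\mathbf e$.

On $\{r<3c\}$ the form $\omega$ annihilates $\mathbf N$, so it is a smooth combination of the differentials of the second block of coordinates. On $\{r>2c\}$ it is a combination of those of the third block. A partition of unity therefore extends $\omega_u$ to an $\mathfrak{so}(d)$-valued linear map $\bar\omega_u$ on the ambient space, smooth in $u$, with
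$$\bar\omega_u\mathbf e=0\quad\text{for all }u\in\mathcal P. \tag{6}$$

Extend $H_i$ and $b=L(\mathrm{id})$ to smooth compactly supported maps on the ambient space. Itô's formula and Skorokhod's lemma give
$$Y=u+\int H_i(U)\,d\xi^i+\int b(U)\,dt,\qquad U=\Gamma Y:=Y+\mathbf e\,l,\qquad l_t=\max_{\tau\le t}(\hat Y_\tau)^-. \tag{7}$$
Note that $|\Gamma y_t-\Gamma y'_t|\le2(y-y')_t^*$. We write $r_t=r(U_t)=\hat Y_t+l_t$.

### 2.2 A Gronwall lemma

**Lemma 2.1.** Let $Z=G+\int\alpha\,dB+\int\beta\,dt$ with $G$ continuous and adapted, and let $\zeta\le T$ be a stopping time. Suppose that on $[0,\zeta]$
$$|\alpha_t|\le K(Z_t^*+\gamma_t),\qquad|\beta_t|\le\lambda_t(Z_t^*+\gamma_t),$$
where $\gamma,\lambda\ge0$ are progressive and $\int_0^T\lambda^2dt\le K$. Then, for every $p\ge1$,
$$\|Z_\zeta^*\|_p\le C\Big(\|G_\zeta^*\|_p+\Big\|\Big(\int_0^\zeta\gamma^2dt\Big)^{1/2}\Big\|_p\Big).$$

*Proof.* By stopping, assume $Z-G$ is bounded. Cut $[0,\zeta]$ at the times $\tau_k$ when $\int(1+\lambda^2)dt$ reaches $k\vartheta$. There are at most $1+(T+K)/\vartheta$ pieces. Let $A$ denote the bracket on the right. The Burkholder–Davis–Gundy (BDG) and Cauchy–Schwarz inequalities give
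$$\|Z^*_{\tau_{k+1}}\|_p\le\|Z^*_{\tau_k}\|_p+C\sqrt\vartheta\,\|Z^*_{\tau_{k+1}}\|_p+CA.$$
Take $\vartheta$ small and iterate. ∎

Fix $h$, and call $(u,v,\xi)$ a set of **data**. For two sets of data put
$$\rho_t=|u-u'|+|v-v'|+(O-O')_t^*+\Big(\int_0^t|a-a'|^2d\tau\Big)^{1/2}.$$
Apply Lemma 2.1 to (7), placing the term containing $a-a'$ in $G$. This gives
$$\|(Y-Y')_\zeta^*\|_p+\|(U-U')_\zeta^*\|_p+\|(l-l')_\zeta^*\|_p\le C\|\rho_\zeta\|_p. \tag{8}$$
The constant depends on the data only through the bounds on $\int|a|^2$ and $\int|a'|^2$.

### 2.3 Differentiability

Let $g_t=\sup\{\tau\le t:r_\tau=0\}$, with $\sup\emptyset=-\infty$. For a continuous path $z$ put
$$\Pi z_t=z_t-\mathbf e\,\hat z_{g_t},\qquad\hat z_{-\infty}:=0.$$
The path $\Pi z$ is right-continuous with left limits. Its first coordinate vanishes on $\{r=0\}$.

**Lemma 2.2.** For each $t>0$, almost surely $r_t>0$, and $\min_{[0,t]}\hat Y$ is either positive, or negative and attained only at $g_t$.

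*Proof.* By Girsanov's theorem we may assume that $\xi$ is a Brownian motion. Then $X_t$ has a density, so $r_t>0$ a.s.

After a stopping time at which $r=0$, the process $\hat Y$ starts as a Brownian motion with bounded drift. Hence $l$ increases immediately. Apply this to the first zero of $r$ at or after each rational time.

It follows that $l_t>0$ if $r$ has a zero in $[0,t]$. It also follows that $l_\tau<l_t$ for every zero $\tau<g_t$. When $l_t>0$, the minimizers of $\hat Y$ are exactly the zeros $\tau$ with $l_\tau=l_t$. ∎

Consider linear equations
$$Z=G+\int A_i\,\Pi Z\,d\xi^i+\int A_0\,\Pi Z\,dt, \tag{9}$$
with bounded progressive coefficients and $G\in\bigcap_pS^p$. Picard iteration and Lemma 2.1 give a unique solution, which lies in every $S^p$.

**Lemma 2.3.** Let $Z^\varepsilon$ solve (9) with $G^\varepsilon,A_i^\varepsilon,\Pi^\varepsilon$ in place of $G,A_i,\Pi$. Assume that:

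- $G^\varepsilon\to G$ in every $S^p$;
- the $A_i^\varepsilon$ are uniformly bounded and converge to $A_i$ in $dt\otimes\mathbb P$-measure;
- the maps $\Pi^\varepsilon$ are nonanticipating, $\Pi^\varepsilon0=0$, and $|\Pi^\varepsilon z_t-\Pi^\varepsilon z'_t|\le2(z-z')_t^*$;
- for each $t>0$, almost surely $\Pi^\varepsilon z_t\to\Pi z_t$ for all continuous $z$.

Then $Z^\varepsilon\to Z$ in every $S^p$, and $\Pi^\varepsilon Z_t^\varepsilon\to\Pi Z_t$ in every $L^p$ for each $t>0$.

*Proof.* Apply Lemma 2.1 to $Z^\varepsilon-Z$ with
$$\gamma_t=Z_t^*\sum_i|A_i^\varepsilon-A_i|+|\Pi^\varepsilon Z_t-\Pi Z_t|\le CZ_T^*.$$
Dominated convergence gives both conclusions. ∎

For a regular family define $q=(\partial_sO)O^\top$ and $k=\partial_sa-qa$. Then $\partial_s\,d\xi=q\,d\xi+k\,dt$. The next proposition follows the approach of [DZ, An, LR].

**Proposition 2.4.** Develop a regular family from $u(s)$, and fix $s$. For each $t>0$ we have $\partial_sU_t^s=\tilde J_t$ in every $L^p$, where $\tilde J=\Pi\tilde Z$ and
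$$\tilde Z=H_v(u)+\int DH_i(U)\tilde J\,d\xi^i+\int Db(U)\tilde J\,dt+\int H_i(U)(q\,d\xi+k\,dt)^i. \tag{10}$$

*Proof.* Put $Z^\varepsilon=(Y^{s+\varepsilon}-Y^s)/\varepsilon$ and $\Pi^\varepsilon z=(\Gamma(Y^s+\varepsilon z)-\Gamma Y^s)/\varepsilon$. Then $\Pi^\varepsilon Z^\varepsilon=(U^{s+\varepsilon}-U^s)/\varepsilon$.

The process $Z^\varepsilon$ solves an equation of the form (9). Its coefficients are the averages of $DH_i$ and $Db$ over the segment from $U^s$ to $U^{s+\varepsilon}$, and
$$G^\varepsilon=\varepsilon^{-1}\Big(u(s+\varepsilon)-u(s)+\int H_i(U^{s+\varepsilon})\,d(\xi^{s+\varepsilon}-\xi^s)^i\Big).$$
These converge as required, by (8) and regularity.

At a path with a unique minimizer, the directional derivative of the minimum is evaluation at that minimizer. So Lemma 2.2 gives $\Pi^\varepsilon z_t\to\Pi z_t$, and Lemma 2.3 applies. ∎

## 3. The rotation associated with the damped field

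Given data $(u,v,\xi)$, let $Z$ solve the following equation of the form (9):
$$\begin{gathered}Z=H_v(u)+\int DH_i(U)J\,d\xi^i+\int Db(U)J\,dt+\int H_i(U)(-\Lambda\,d\xi+\dot h\,dt)^i,\\ J=\Pi Z,\qquad\Lambda=\bar\omega_UJ.\end{gathered} \tag{11}$$
By (6), $\Lambda=\bar\omega_UZ$. Thus $\Lambda=\Lambda[u,v,\xi]$ is a *continuous* $\mathfrak{so}(d)$-valued process. Its $S^p$ norms, and those of $Z$, are bounded in terms of the bounds on $|v|$, $\|h\|_{\mathbb H}$ and $\int|a|^2$.

**Proposition 3.1.** For each $t>0$, $V_t^\varepsilon$ converges in every $L^p$ to a limit $V_t$, and almost surely
$$J_t=H_{V_t}(U_t)+\Lambda_t^\#(U_t).$$
Both $|V_t|$ and the total variation of $\Lambda-\int\Omega_U(e_i,V)\,d\xi^i$ on $[0,t]$ are at most $(|v|+\|h\|_{\mathbb H})e^{C(1+l_t)}$. Finally,
$$d\hat Z=H_VH_ir\,d\xi^i+(H_VLr+H_{\dot h}r)\,dt. \tag{12}$$

*Proof.* Define
$$\Lambda^\varepsilon=\int\Omega_U(e_i,V^\varepsilon)\circ(d\xi^i+\nu^idl),\qquad J^\varepsilon=H_{V^\varepsilon}(U)+(\Lambda^\varepsilon)^\#(U).$$
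We compute $d(J^\varepsilon f)$ for $f\in C^\infty(\mathcal P)$, dropping the superscript $\varepsilon$ during the computation. The Stratonovich chain rule and the two commutator identities in (5) give
$$d(Jf)=\big(J(H_if)-H_{\Lambda e_i}f\big)\circ(d\xi^i+\nu^idl)+H_if\,dV^i.$$

Applying this formula also to $H_if$, we find that the Itô correction is
$$\tfrac12\big(J(H_iH_if)-H_{\Lambda e_i}H_if-H_iH_{\Lambda e_i}f-H_{\Omega(e_i,V)e_i}f\big)=J(Lf)+\tfrac12H_{\mathrm{Ric}V}f.$$
The two middle terms sum to zero because $\Lambda$ is antisymmetric. The Ricci term cancels the one coming from (1).

On the boundary, $J\nu=-\mathrm{II}\,V-\Lambda\nu$ and $Jr=\langle\nu,V\rangle$. So the coefficient of $dl$ is $J(\mathbf Nf)-\varepsilon^{-1}(Jr)\mathbf Nf$. If $\mathbf Nf$ is constant near the boundary, we obtain
$$d(J^\varepsilon f)=J^\varepsilon(H_if)\,d\xi^i+J^\varepsilon(Lf)\,dt+H_if\,(-\Lambda^\varepsilon d\xi+\dot h\,dt)^i-\varepsilon^{-1}(J^\varepsilon r)\,\mathbf Nf\,dl. \tag{13}$$

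Apply (13) to the ambient coordinates. Let $Z^\varepsilon$ be the right side of the first line of (11), with $J^\varepsilon$ and $\Lambda^\varepsilon=\bar\omega_UJ^\varepsilon$ in place of $J$ and $\Lambda$. Then $dJ^\varepsilon=dZ^\varepsilon-\varepsilon^{-1}\hat J^\varepsilon\mathbf e\,dl$. Solving this gives $J^\varepsilon=\Pi^\varepsilon Z^\varepsilon$, where
$$\Pi^\varepsilon z_t=z_t-\mathbf e\int_0^t\hat z_\tau\,d_\tau\big(e^{-(l_t-l_\tau)/\varepsilon}\big).$$

The measure in this formula has mass at most one. It is zero if $l_t=0$. Otherwise it converges weakly to the unit mass at $\inf\{\tau:l_\tau=l_t\}$. This time minimizes $\hat Y$ on $[0,t]$, so it equals $g_t$ a.s. by Lemma 2.2.

Lemma 2.3 now gives $J_t^\varepsilon\to J_t$ in $L^p$ and $\Lambda^\varepsilon=\bar\omega_UZ^\varepsilon\to\Lambda$ in $S^p$. This proves the first assertion.

Gronwall's inequality in (1) gives the stated bound for $V^\varepsilon$, uniformly in $\varepsilon$. The variation of $\Lambda^\varepsilon-\int\Omega_U(e_i,V^\varepsilon)d\xi^i$ on $[0,t]$ is at most $C(1+l_t)(V^\varepsilon)_t^*$. Both bounds pass to the limit.

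Equation (12) is the first coordinate of (11), since $\Lambda^\#H_ir=H_{\Lambda e_i}r$ and $\Lambda^\#Lr=0$. ∎

## 4. The log-Lipschitz estimate

Let $\phi(y)=y\log(e+1/y)$, with $\phi(0)=0$. This function is increasing, and $\int_{0+}dy/\phi(y)=\infty$.

**Proposition 4.1.** Consider two sets of data and a stopping time $\zeta\le T$. Suppose that
$$|v|,\quad\|h\|_{\mathbb H},\quad\int_0^T|a|^2dt,\quad l_\zeta,\quad m_\zeta^*$$
are at most $K$, and likewise for the primed data. Then
$$\mathbb E(Z-Z')_\zeta^*+\mathbb E(\Lambda-\Lambda')_\zeta^*\le C\,\phi(\mathbb E\rho_\zeta),\qquad C=C(M,T,K).$$

*Proof.* Put $\delta_t=\rho_t+(U-U')_t^*$. This process is continuous, adapted, nondecreasing and bounded by $C$. By (8), $\mathbb E\delta_\zeta\le C\,\mathbb E\rho_\zeta$. It therefore suffices to bound the left side by $CE_\varepsilon$ for every $\varepsilon\in(0,\frac12]$, where
$$E_\varepsilon=\varepsilon+\log(1/\varepsilon)\,\mathbb E\delta_\zeta .$$

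**Step 1: reduction to the mismatch of last zeros.** Proposition 3.1 and right-continuity give the following facts.

- We have $|\hat J|\le x_0$ on $[0,\zeta)$ for a constant $x_0$, because $\hat J=\langle\nu,V\rangle$.
- The variable $\Theta=1+\sup_{t<\zeta}|J_t|$ satisfies $\mathbb Ee^{2\Theta}\le C$. Indeed, up to time $\zeta$, $\Lambda$ is a bounded process plus a martingale with bounded bracket.
- On $[0,\zeta]$, by (7) and (12),
$$d(\hat Z,\hat Y)=\alpha\,dB+\beta\,dt,\qquad|\alpha|\le C,\qquad\int_0^\zeta|\beta|^2dt\le C. \tag{14}$$

Splitting according to whether $\Theta\le\log(1/\varepsilon)$ gives $\mathbb E[\delta_\zeta\Theta]\le CE_\varepsilon$.

If $g_t<g'_t$, then $\Pi Z_t-\Pi'Z_t=\mathbf e\,\hat J_{g'_t}$. Together with the symmetric case, this gives
$$|J_t-J'_t|\le2(Z-Z')_t^*+w_t+w'_t,$$
where
$$w_t=1_{\{g_t<g'_t\}}|\hat J_{g'_t}|,\qquad w'_t=1_{\{g'_t<g_t\}}|\hat J'_{g_t}|.$$

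Subtract the two equations (11) and apply Lemma 2.1 with $p=1$ and $\gamma=\delta(1+|J|)+w+w'$. The initial values and the term containing $a-a'$ go into $G$, and $G_\zeta^*\le C\delta_\zeta\Theta$. Also, by (6),
$$\Lambda-\Lambda'=(\bar\omega_U-\bar\omega_{U'})J+\bar\omega_{U'}(Z-Z').$$
By symmetry, it remains to prove
$$\mathbb E\Big(\int_0^\zeta w_t^2\,dt\Big)^{1/2}\le CE_\varepsilon. \tag{15}$$

**Step 2: decomposition by scale.** Fix $x=2^{-k}x_0$ with $k\ge1$. Put $\kappa_0=0$, and for $j\ge1$ define stopping times
$$\begin{aligned}\tau_j&=\inf\{t\ge\kappa_{j-1}:|\hat J_t|\ge x\}\wedge\zeta,\\ \kappa_j&=\inf\{t\ge\tau_j:r_t=0\}\wedge\zeta,\\ \sigma_j&=\inf\{t\ge\tau_j:r'_t=0\}\wedge\kappa_j.\end{aligned}$$
If $j\ge2$ and $\tau_j<\zeta$, then $g_{\tau_j}\ge\kappa_{j-1}$. So $\hat Z$ oscillates by at least $x$ on $[\kappa_{j-1},\kappa_j]$. In particular $\kappa_j=\zeta$ for large $j$.

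Suppose $t<\zeta$ and $w_t\ge x$. Then $g'_t\in[\tau_j,\kappa_j)$ for some $j$, and $r$ has no zero in $[g'_t,t]$. Hence $t\in[\sigma_j,\kappa_j)$. Since $w\le2\sum_xx\,1_{\{w\ge x\}}$ on $[0,\zeta)$, we get
$$\Big(\int_0^\zeta w^2dt\Big)^{1/2}\le2\sum_xx\sum_j\sqrt{\kappa_j-\sigma_j}, \tag{16}$$
where the stopping times depend on $x$.

**Step 3: counting excursions.** For a stopping time $S\le\zeta$, let
$$\mathcal N(S)=\#\{j\ge1:\kappa_{j-1}<\zeta,\ \kappa_j\ge S\}.$$
We claim that
$$\mathbb E[\mathcal N(S)\mid\mathcal F_S]\le C/x. \tag{17}$$

First we have the occupation bound
$$\mathbb E\Big[\int_S^\zeta1_{\{r_t\le x\}}dt\Bigm|\mathcal F_S\Big]\le Cx. \tag{18}$$
For $x>c$ this is trivial. For $x\le c$, apply Itô's formula to $\psi(r_t)$, where $\psi(y)=\int_0^y(y'\wedge x)\,dy'$. The local time term vanishes, $|\nu|=1$ on $\{r\le x\}$, and $\psi(r)$ and $\psi'(r)$ are at most $Cx$. This gives (18).

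Now let $T_0=S$. Let $T_{i+1}$ be the first time after $T_i$ at which $(\hat Z,\hat Y)$ is at distance $x/4$ from its value at $T_i$, capped at $\zeta$. Call a nonempty interval $[T_i,T_{i+1})$ *low* if $r_{T_i}\le x/4$. This condition is $\mathcal F_{T_i}$-measurable. Every interval containing a zero of $r$ is low, and $r\le x$ on every low interval.

On each interval $\hat Z$ oscillates by at most $x/2$. So the zeros $\kappa_j\in[S,\zeta)$, $j\ge1$, lie in distinct low intervals. Every interval except possibly the last has an increment of length $x/4$. Therefore
$$\mathcal N(S)\le2+\frac{16}{x^2}\sum_{i\ \mathrm{low}}\big|(\hat Z,\hat Y)_{T_{i+1}}-(\hat Z,\hat Y)_{T_i}\big|^2.$$
Use (14), with the Itô isometry for the martingale part and Cauchy–Schwarz for the drift. The conditional expectation of the last sum is at most
$$C\,\mathbb E\Big[\sum_{i\ \mathrm{low}}(T_{i+1}-T_i)\Bigm|\mathcal F_S\Big].$$
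By (18) this is at most $Cx$, which proves (17).

We need a weighted form of (17), obtained as in Garsia's lemma. Let $S_\lambda=\inf\{t:\delta_t\ge\lambda\}\wedge\zeta$. Then $\{\delta_\zeta\ge\lambda\}\in\mathcal F_{S_\lambda}$, so
$$\mathbb E\sum_{j:\,\kappa_{j-1}<\zeta}\delta_{\kappa_j}=\int_0^\infty\mathbb E\big[1_{\{\delta_\zeta\ge\lambda\}}\mathcal N(S_\lambda)\big]d\lambda\le\frac Cx\,\mathbb E\delta_\zeta. \tag{19}$$

**Step 4: the height of one path when the other hits the boundary.** We claim that
$$\mathbb E\sum_j1_{\{\sigma_j<\kappa_j\}}\,r_{\sigma_j}\le Cx^{-1/2}\,\mathbb E\delta_\zeta. \tag{20}$$

Let $\eta=\hat Y-\hat Y'$. On $\{\sigma_j<\kappa_j\}$ put $t_0=g_{\sigma_j}\vee0$, which lies in $[\kappa_{j-1},\sigma_j]$. Since $l$ is constant on $[t_0,\sigma_j]$ and $l'$ is nondecreasing,
$$r_{\sigma_j}=r_{t_0}+\hat Y_{\sigma_j}-\hat Y_{t_0},\qquad0=r'_{\sigma_j}\ge r'_{t_0}+\hat Y'_{\sigma_j}-\hat Y'_{t_0}.$$
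We have $r_{t_0}=0$ unless $j=1$ and $t_0=0$. Subtracting gives
$$r_{\sigma_j}\le\operatorname{osc}(\eta;[\kappa_{j-1},\kappa_j])+1_{\{j=1\}}\delta_0.$$

By (7), the martingale integrand of $\eta$ is bounded by $C\delta_t$. Its drift has total variation at most $C\delta_\zeta$ on $[0,\zeta]$. By BDG on each interval, the left side of (20) is at most
$$C\,\mathbb E\delta_\zeta+C\,\mathbb E\sum_j\delta_{\kappa_j}\sqrt{\kappa_j-\kappa_{j-1}}.$$
By Cauchy–Schwarz, the last expectation is at most
$$\Big(\mathbb E\sum_{j:\,\kappa_{j-1}<\zeta}\delta_{\kappa_j}\Big)^{1/2}\big(T\,\mathbb E\delta_\zeta\big)^{1/2}.$$
Now (19) gives (20).

**Step 5: the time to reach the boundary.** Let $\sigma\le\zeta$ be a stopping time and $\kappa=\inf\{t\ge\sigma:r_t=0\}\wedge\zeta$. We claim that
$$\mathbb P(\kappa-\sigma>t\mid\mathcal F_\sigma)\le Cr_\sigma/\sqrt t,\qquad0<t\le T. \tag{21}$$

Since $m_\zeta^*\le K$, the Girsanov density process is bounded above and away from zero on $[0,\zeta]$. We may therefore assume that $\xi$ is a Brownian motion.

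Fix $y_0\in(0,c]$ with $y_0\sup|\Delta r|\le1$, and put $y=y_0\sqrt{t/T}$. The claim is trivial where $r_\sigma\ge y$. Elsewhere let $\tau$ be the first time from $\sigma$ on at which $r\notin(0,y)$, capped at $\zeta$.

On $[\sigma,\tau]$ the drift of $r(y-r)$ is at most $-\frac12$. Hence $\mathbb E[\tau-\sigma\mid\mathcal F_\sigma]\le2yr_\sigma$. Itô's formula for $r$ then gives $\mathbb E[r_\tau\mid\mathcal F_\sigma]\le2r_\sigma$. We have $\tau=\kappa$ unless $r_\tau=y$. So the probability in (21) is at most $2yr_\sigma/t+2r_\sigma/y$, which proves the claim.

Integrating (21) gives, for every $\varepsilon'\in(0,\frac12]$,
$$\mathbb E[\sqrt{\kappa-\sigma}\mid\mathcal F_\sigma]\le\varepsilon'+Cr_\sigma\log(1/\varepsilon'). \tag{22}$$

**Step 6: summation.** At scale $x=2^{-k}x_0$, apply (22) on the event $\{\sigma_j<\kappa_j\}\in\mathcal F_{\sigma_j}$, with $\varepsilon'=2^{-k}\varepsilon$. By (16), (17) and (20),
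$$\mathbb E\Big(\int_0^\zeta w^2dt\Big)^{1/2}\le C\sum_{k\ge1}\Big(2^{-k}\varepsilon+2^{-k/2}\log(2^k/\varepsilon)\,\mathbb E\delta_\zeta\Big)\le CE_\varepsilon.$$
This is (15). ∎

**Corollary 4.2.** Let the primed data run through a sequence with $|v'|$ and $\int|a'|^2$ uniformly bounded and $\rho_T\to0$ in probability. Then $Z'\to Z$ and $\Lambda'\to\Lambda$ in every $S^p$. Also $J'_t\to J_t$ in every $L^p$, for each $t>0$.

*Proof.* Let $\zeta$ be the first time one of $l,l',|m|,|m'|$ reaches $K$, capped at $T$. Then $\mathbb P(\zeta<T)\le C/K$ uniformly along the sequence. Proposition 4.1 gives uniform convergence in probability, and the $S^p$ bounds upgrade it to $S^p$.

By (8) and Lemma 2.2, $g'_t\to g_t$ in probability in $\{-\infty\}\cup[0,t]$. The last assertion follows. ∎

## 5. Proof of Theorem 1

Write $\Lambda^s=\Lambda[u(s),v(s),\xi^s]$.

### 5.1 Reduction to a differential equation

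We show that, for a regular family and a fixed $s$, (3) holds for all $F$ if and only if
$$\partial_sO^s=-\Lambda^sO^s,\qquad\partial_sa^s=-\Lambda^sa^s+\dot h. \tag{23}$$
Equivalently, $q=-\Lambda$ and $k=\dot h$.

If (23) holds, then $Z$ solves (10), so $\tilde J=J$. Propositions 2.4 and 3.1 give (3).

Conversely, assume (3). The vectors $\tilde J_t$ and $J_t$ are tangent to $\mathcal P$ and have the same projection to $M$. Hence $\tilde J-J=(\tilde\Lambda-\Lambda)^\#$, where $\tilde\Lambda=\bar\omega_U\tilde J$.

Let $\varphi\in C^\infty(M)$ be supported in the interior, and differentiate Itô's formula for $\varphi(X_t^s)$ in $s$. This is allowed by (8) and Proposition 2.4. We get
$$\tilde J_t\varphi=H_v\varphi(u)+\int_0^t\tilde J(H_i\varphi)\,d\xi^i+\int_0^t\tilde J(L\varphi)\,d\tau+\int_0^tH_i\varphi\,(q\,d\xi+k\,d\tau)^i.$$
Letting $\varepsilon\to0$ in (13) gives the same identity with $(J,-\Lambda,\dot h)$ in place of $(\tilde J,q,k)$. Subtract the two and use (5):
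$$\int_0^tH_i\varphi\,\big((\tilde\Lambda+q)\,d\xi+(k-\dot h)\,d\tau\big)^i=0.$$

The martingale part and the drift must both vanish. The path is in the interior for almost every time, so a countable family of functions $\varphi$ yields $q=-\tilde\Lambda$ and $k=\dot h$. Thus $\tilde Z$ solves (11). It follows that $\tilde Z=Z$, and (23) holds.

### 5.2 Existence

We work on $[0,s_1]\subset I$; negative $s$ is treated in the same way. Let $[s]_n=\lfloor ns\rfloor/n$. Define Euler approximations by $O^{n,0}=\mathrm{Id}$ and
$$\partial_sO^{n,s}=-\Lambda^{n,[s]_n}O^{n,s},\qquad a^{n,s}=O^{n,s}\int_0^s(O^{n,\theta})^\top\dot h\,d\theta,$$
where $\Lambda^{n,s}=\Lambda[u(s),v(s),\xi^{n,s}]$.

The matrices $O^{n,s}$ are orthogonal, and $|a^{n,s}|\le s|\dot h|$. So $\Lambda^{n,s}$ is bounded in every $S^p$. Consequently $O^{n,s}$ and $a^{n,s}$ are Lipschitz in $s$ for the norms defining regularity, uniformly in $n$.

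By (8) and BDG, $l^{n,s}$ and $m^{n,s}$ are uniformly Lipschitz in $S^2$. Kolmogorov's criterion gives jointly continuous versions with
$$\mathbb E\sup_{s,t}\big(l_t^{n,s}+|m_t^{n,s}|\big)\le C.$$

Fix $n,n'$ and a large $K$. Let $\zeta$ be the first $t$ at which $\sup_s(l_t^s+|m_t^s|)$ reaches $K$ for either approximation, capped at $T$. Then $\mathbb P(\zeta<T)\le C/K$, with $C$ independent of $K,n,n'$. Put
$$y(s)=\int_0^s\mathbb E\big(\Lambda^{n,[\theta]_n}-\Lambda^{n',[\theta]_{n'}}\big)_\zeta^*\,d\theta.$$

For orthogonal matrices with $\partial_sO=qO$ and $\partial_sO'=q'O'$, we have $\partial_s(O'^\top O)=O'^\top(q-q')O$. Hence
$$\mathbb E\sup_{\theta\le s}(O^{n,\theta}-O^{n',\theta})_\zeta^*\le y(s). \tag{24}$$
Also $|a^{n,s}-a^{n',s}|\le C|\dot h|\sup_{\theta\le s}|O^{n,\theta}-O^{n',\theta}|$.

So the two sets of data at $[s]_n$ and $[s]_{n'}$ satisfy $\mathbb E\rho_\zeta\le C(y(s)+\epsilon_{n,n'})$. Here $\epsilon_{n,n'}>0$ tends to $0$ as $n,n'\to\infty$, by the Lipschitz bounds and the uniform continuity of $u$ and $v$. Proposition 4.1 gives $y'\le C_K\,\phi(y+\epsilon_{n,n'})$, and therefore
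$$\int_{\epsilon_{n,n'}}^{\epsilon_{n,n'}+y(s_1)}\frac{dz}{\phi(z)}\le C_Ks_1.$$
Since $\int_{0+}dz/\phi(z)=\infty$, we conclude that $y(s_1)\to0$.

By (24), and since $K$ is arbitrary, $(O^n)$ is Cauchy in probability, uniformly in $(s,t)$. Let $O$ be its limit, and put
$$a^s=O^s\int_0^s(O^\theta)^\top\dot h\,d\theta. \tag{25}$$
Corollary 4.2 and dominated convergence give
$$O^s=\mathrm{Id}-\int_0^s\Lambda^\theta O^\theta\,d\theta\quad\text{in every }S^p.$$
The integrand is continuous in $\theta$, again by Corollary 4.2. So the family is regular and solves (23). That corollary also gives the continuity of the derivative in (3).

### 5.3 Uniqueness

Take two regular solutions of (23) with the same driver at $s=0$, not necessarily $B$. Define $\zeta$ and $y$ as above, without discretization.

Equation (23) implies $\partial_s(O^\top a)=O^\top\dot h$. Together with the analogue of (24), this gives $\mathbb E\rho_\zeta\le Cy(s)$. Hence $y'\le C_K\phi(y)$ and $y(0)=0$, which forces $y\equiv0$. Now let $K\to\infty$. Uniqueness also patches the solutions on compact subintervals into a solution on $I$.

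### 5.4 The density

Equation (25) gives $|a^s|\le|s||\dot h|$. With $c^s=(O^s)^\top a^s$ we have
$$\log R^s=-\int_0^T\langle c^s,dB\rangle-\tfrac12\int_0^T|c^s|^2dt,\qquad\partial_sc^s=(O^s)^\top\dot h.$$
Thus $\partial_s\log R^s=-\int_0^T\langle\dot h,d\xi^s\rangle$ in every $L^p$, which is (4). Comparison with the exponential martingale of $-pc^s$ gives
$$\mathbb E(R^s)^p\le\exp\big(\tfrac12p(p-1)s^2\operatorname{ess\,sup}\|h\|_{\mathbb H}^2\big). \tag{26}$$
In particular $R^s$ is differentiable in every $L^p$. ∎

## 6. The remaining proofs

**Proof of Theorem 2.** Write $\xi^s=\Psi_s(B)$, and fix $\theta$. Under the equivalent measure $R^\theta\mathbb P$, the process $\xi^\theta$ is a Brownian motion. We may therefore substitute it for $B$ in adapted functionals. This substitution commutes with stochastic integration and with solving (7) and (11).

The driver $\Psi_s(\xi^\theta)$ has coefficients
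$$O^s(\xi^\theta)\,O^\theta\qquad\text{and}\qquad O^s(\xi^\theta)\,a^\theta+a^s(\xi^\theta).$$
This family is regular by Hölder's inequality, since $(R^\theta)^{\pm1}$ have all moments. Because $h$ is deterministic, it solves (23), and it equals $\xi^\theta$ at $s=0$. The same is true of $\xi^{s+\theta}$. By Section 5.3, $\Psi_s\circ\Psi_\theta=\Psi_{s+\theta}$ a.s.

The development map $\mathcal I:B\mapsto X$ is a measure isomorphism, because $B$ is the martingale part of the anti-development of $X$. Put $\Phi_s=\mathcal I\circ\Psi_s\circ\mathcal I^{-1}$. This gives assertion 1, and assertion 2 is (3).

For bounded measurable $F$ we have $\mathbb E[R^{-s}F(\Phi_{-s}X)]=\mu(F)$. Replacing $F$ by $F\circ\Phi_s$ shows that $(\Phi_s)_*\mu=R^{-s}\mu$. Assertion 3 follows from (4) and (26). ∎

**Proof of Corollary 3.** Take $h=0$ in Theorem 1. Then $a^s=0$, so every $\xi^s$ is a Brownian motion under $\mathbb P$. ∎

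**Proof of Corollary 4.** The family $B+sh$ is regular, so the limit exists by Proposition 2.4. For this family $q=0$ and $k=\dot h$. By Section 5.1, the limit equals $D_hF$ for all $F$ exactly when $\Lambda[u,0,B]=0$.

If $M$ is flat, then every $\Lambda^\varepsilon$ vanishes, so $\Lambda=0$.

Conversely, suppose $\Lambda=0$ for every $h$. By Proposition 3.1 its martingale part is $\int\Omega_U(e_i,V)\,dB^i$. Hence $\Omega_{U_t}(e_i,V_t)=0$ for $dt\otimes\mathbb P$-almost every point. Fix $t>0$ at which this holds almost surely for all the countably many choices $\dot h=1_{[\tau,T]}e_j$ with $\tau$ rational.

For $g_t<\tau<t$, equation (1) gives $V_t=(t-\tau)e_j+O((t-\tau)^2)$. Since $g_t<t$ a.s., letting $\tau\uparrow t$ gives $\Omega_{U_t}=0$ a.s. The law of $X_t$ has full support, so $M$ is flat. ∎

**Proof of Corollary 5.** By Theorem 2, composition with $\Phi_s$ maps $L^2(\mu)$ to $L^1(\mu)$ with locally bounded norm. It is strongly continuous in $s$, because cylinder functions are dense. The identity
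$$F\circ\Phi_s-F=\int_0^s(D_hF)\circ\Phi_\theta\,d\theta$$
therefore extends from cylinder functions to $\mathcal D(\mathcal E)$. This proves the inclusion.

Let $F\in\mathbb W$, let $h\in\mathbb H$ vanish on $[0,t]$, and let $G$ be bounded and $\mathcal F_t$-measurable. By (11) and (23), $\xi^s=B$ on $[0,t]$. So $G\circ\Phi_s=G$, and
$$\mathbb E[G\,(F\circ\Phi_s)]=\mathbb E[GF\,R^{-s}].$$
Differentiating at $s=0$ gives $\mathbb E[G\,D_hF]=\mathbb E[GF\,I_h]$. The processes $G\dot h$ span a dense set of square-integrable predictable integrands. Hence the Clark–Ocone formula holds:
$$F=\mathbb EF+\int_0^T\big\langle\mathbb E[\dot D_tF\mid\mathcal F_t],dB_t\big\rangle,\qquad\dot D_tF:=\tfrac d{dt}(DF)_t.$$

We finish with the argument of [CHL]. The space $\mathbb W$ is stable under $C^1$ functions with bounded derivative, and the chain rule holds. For bounded $F$, let $M_t=\mathbb E[F^2+\epsilon\mid\mathcal F_t]$. Itô's formula and Cauchy–Schwarz give
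$$\mathrm{Ent}_\mu(F^2+\epsilon)=\mathbb E\int_0^T\frac{|\mathbb E[2F\dot D_tF\mid\mathcal F_t]|^2}{2M_t}\,dt\le2\,\mathbb E\|DF\|_{\mathbb H}^2.$$
Let $\epsilon\to0$. Smooth $1$-Lipschitz truncations and Fatou's lemma remove the boundedness assumption. ∎
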